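\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,top=3.8cm,bottom=3.8cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the integrability theorem\\
for horizontally regular vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
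\maketitle

\begin{abstract}
Montanari and Morbidelli proved that the orbits of a horizontally regular,
$s$-involutive family of $C^1$ vector fields in $\R^n$ are $C^1$ integral manifolds
of the distribution spanned by the commutators of length at most $s$. We give a
short, self-contained proof, based on Taylor's formula, Gronwall's inequality and
the choice of a submanifold of maximal dimension. One of the original hypotheses
turns out to be redundant. We also show by an example that the orbits need not be
of class $C^2$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns the orbits of a family $\cH=\{X_1,\dots,X_m\}$ of $C^1$ vector
fields in $\R^n$ whose higher derivatives are required to exist only along the
fields themselves. The \emph{orbit} $\cO^x_\cH$ consists of the points that can be
reached from $x$ by following finitely many integral curves of the $X_j$, forward
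or backward. The infimum of the time needed to travel from $x$ to $y$ in this way
is the Franchi--Lanconelli distance $d(x,y)$. We write $\tau_d$ for its topology.

Fix an integer $s\ge1$. Montanari and Morbidelli \cite{MM} introduced a class
$\cA_s$ of families, defined by three conditions. First, the coefficients have
$s-1$ derivatives along $\cH$, the last ones being locally $d$-Lipschitz. This gives
a meaning to the nested commutators $X_w$ of length $|w|\le s$, and hence to
\[
 P_x:=\Span\{X_w(x):1\le |w|\le s\}.
\]
Second, for $|w|=s$ the field $\ad_{X_j}X_w$ is a combination of these commutators
with locally bounded coefficients. We call a family with these two properties
\emph{$s$-involutive}; see Definition~\ref{def:inv}. The third condition asks that
the commutators be continuous when composed with certain ``almost exponential
maps''. We shall not use it.

We prove the following theorem, which contains \cite[Theorem~1.1]{MM}.

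\begin{theorem}\label{thm:main}
Let $\cH$ be an $s$-involutive family, for instance a family of class $\cA_s$. Then
every orbit $\cO$ of $\cH$, endowed with the topology $\tau_d$, is a connected $C^1$
immersed submanifold of $\R^n$, and $T_y\cO=P_y$ at every $y\in\cO$.
\end{theorem}

The difficulty is that the commutators need not be Lipschitz, or even continuous,
in the Euclidean sense, so their flows are not available to build charts. In
\cite{MM} those flows are replaced by approximate exponentials. One then has to
prove that the resulting maps are $C^1$ and tangent to $P$. This is done by
estimating determinants of commutators along the orbit and by expanding the
derivatives of the maps, with integral remainders that are then put in pointwise
form. The argument also depends on the identity
\begin{equation}\label{eq:ad}
 \ad_{X_j}X_w=X_{jw}\qquad\text{for }1\le|w|\le s-1.
\end{equation}
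At this regularity \eqref{eq:ad} is not a formality. It is Theorem~3.1 of the
companion paper \cite{MMJacobi}, where it is derived from generalized Jacobi
identities.

Our proof differs at both points. We obtain \eqref{eq:ad} from the chain rule,
applied along a single curve of the form $x+t^{|w|}X_w(x)+o(t^{|w|})$. The
remainder is never differentiated, and no uniformity in $x$ is needed. Gronwall's
inequality then shows that the flows preserve $P$. Next, instead of constructing
charts, we take a submanifold of the largest possible dimension among those which
lie in a given $d$-ball and whose tangent spaces are contained in $P$. Maximality
forces every $X_j$ to be tangent to it, and this makes it a $\tau_d$-open integral
manifold of $P$. Since the ball is arbitrary, the manifold structure, the tangent
spaces and the topology are obtained together. The whole proof occupies
Subsections~\ref{sub:comm} and~\ref{sub:orb}. It uses only calculus and the basic
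theory of ordinary differential equations.

The ingredients have classical sources. The expansion of a commutator of flows is
well known under Euclidean regularity; see \cite{NSW}, \cite[Theorem~4.2]{BBP}, and
\cite[Appendix~A]{Jean} for the use of formal series. A Taylor formula for
horizontally regular functions already appears in \cite[Section~2]{MMJacobi}.
Proving the invariance of a distribution through a linear differential equation is
an idea of Hermann \cite{Hermann} and Lobry \cite{Lobry}, and our
Lemma~\ref{lem:inv} is a qualitative form of \cite[Theorem~3.5]{MM}. The first part
of Lemma~\ref{lem:tan} is an elementary case of Bony's invariance theorem
\cite{Bony}, which serves the same purpose in \cite{MM}. Raising the dimension of a
submanifold by means of a transverse flow is Krener's device \cite{Krener} for
proving accessibility in control theory, and the use of integral manifolds as a base
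for a topology goes back to Chevalley \cite{Chevalley}.

We do not use the orbit theorem of Stefan \cite{Stefan} and Sussmann
\cite{Sussmann}, whose history is told in \cite{Lavau}. Even after invoking it for
$C^1$ fields, one would have to identify the tangent spaces with $P$ and the
topology with $\tau_d$.

Subsection~\ref{sub:compl} contains two complements. The third condition in the
definition of $\cA_s$ follows from the first two. Moreover, $C^1$ cannot be replaced
by $C^2$ in Theorem~\ref{thm:main}, which answers a question raised in
\cite[Remark~3.15]{MM}. We do not recover the quantitative expansions of
\cite[Theorem~3.11]{MM}, which are used for the ball-box theorem and the Poincar\'e
inequality of \cite{MMStep}.

\section{Preliminaries}

\paragraph{Flows and distance.}
Write $X_j=f_j\cdot\nabla$ with $f_j\in C^1(\R^n,\R^n)$. We identify a vector field
with its vector of coefficients. Topological terms and the symbol $C^1$ have their
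Euclidean meaning unless $d$ or $\cH$ is mentioned. The flow
$(t,x)\mapsto e^{tX_j}x$ is $C^1$ on its open domain, each $e^{tX_j}$ is a $C^1$
diffeomorphism between open sets, and its Jacobian matrix $M(t)=De^{tX_j}(x)$ solves
\begin{equation}\label{eq:var}
 M'(t)=Df_j(e^{tX_j}x)\,M(t),\qquad M(0)=I.
\end{equation}

An \emph{$\cH$-path} is a finite concatenation of integral curves of fields in
$\pm\cH=\{\pm X_1,\dots,\pm X_m\}$. Thus $d(x,y)\in[0,\infty]$ is the infimum of
the durations of the $\cH$-paths from $x$ to $y$, and
$\cO^x_\cH=\{y:d(x,y)<\infty\}$. Open $d$-balls are denoted by $B_d(x,r)$. Since the
$f_j$ are locally bounded, all sufficiently short $\cH$-paths starting at $x$ remain
in a prescribed neighborhood of $x$. In particular, $d$ is a metric on each orbit,
and open sets are $\tau_d$-open. Orbits are $\tau_d$-connected, because $\cH$-paths
are $d$-Lipschitz.

\paragraph{Submanifolds.}
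An \emph{embedded submanifold} of dimension $k\in\{0,\dots,n\}$ is a nonempty subset
of $\R^n$ which, near each of its points and up to a permutation of the coordinates,
is the graph of a $C^1$ function of $k$ variables. We use two consequences of the
inverse function theorem. A $C^1$ map whose differential is injective at a point
sends a small neighborhood of that point diffeomorphically onto an embedded
submanifold. If $S'\subset S$ are embedded submanifolds of the same dimension, then
$S'$ is relatively open in $S$.

To say that $(\cO,\tau_d)$ is a \emph{$C^1$ immersed submanifold} means that $\cO$
is covered by $\tau_d$-open subsets which are embedded submanifolds of a fixed
dimension, and on each of which $\tau_d$ agrees with the Euclidean topology. Their
graph parametrizations then form a $C^1$ atlas of $(\cO,\tau_d)$, for which the
inclusion in $\R^n$ is an immersion.

\paragraph{Horizontal regularity and commutators.}
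For $Z\in\pm\cH$ put
$Z^\sharp\psi(x):=\frac{d}{dt}\psi(e^{tZ}x)\big|_{t=0}$. A scalar or vector valued
function $\psi$ on $\R^n$ belongs to $C^k_\cH$ if all the derivatives
$X^\sharp_{j_1}\cdots X^\sharp_{j_p}\psi$ with $0\le p\le k$ exist and are
$d$-continuous. It belongs to $C^{k,1}_{\cH,\mathrm{loc}}$ if, in addition, those of
order $k$ are $d$-Lipschitz on bounded subsets of $\R^n$.

For a word $w$ of length $|w|$ in the letters $1,\dots,m$, define the operator
$X_w^\sharp$ on $C^{|w|}_\cH$ recursively by
$X^\sharp_{jw}:=X_j^\sharp X_w^\sharp-X_w^\sharp X_j^\sharp$. Assume that all $f_j$
belong to $C^{s-1,1}_{\cH,\mathrm{loc}}$. Since $X_j^\sharp\id=f_j$, the identity map
belongs to $C^s_\cH$, and we may set
\[
 f_w:=X_w^\sharp\id,\qquad X_w:=f_w\cdot\nabla\qquad\text{for }1\le|w|\le s.
\]
Expanding the recursion gives the formula of \cite[Definition~2.3]{MM}. The function
$t\mapsto f_w(e^{tX_j}x)$ is $C^1$ if $|w|<s$, and locally Lipschitz if $|w|=s$.
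Wherever $X_j^\sharp f_w$ exists, let
\[
 \ad_{X_j}X_w:=(X_j^\sharp f_w-Df_j\,f_w)\cdot\nabla .
\]
On the other hand $f_{jw}=X_j^\sharp f_w-X_w^\sharp f_j$ for $|w|<s$. Hence
\eqref{eq:ad} is equivalent to
\begin{equation}\label{eq:first}
 X_w^\sharp f_j=Df_j\,f_w\qquad\text{for }1\le|w|\le s-1.
\end{equation}

\paragraph{The involutivity condition.}

\begin{definition}\label{def:inv}
The family $\cH$ is \emph{$s$-involutive} if
$f_j\in C^1\cap C^{s-1,1}_{\cH,\mathrm{loc}}$ for all $j$, and for every bounded open
set $\Omega$ there is $C_0>1$ with the following property. Whenever $x\in\Omega$,
$1\le j\le m$ and $|w|=s$, for a.e.\ $t\in[-C_0^{-1},C_0^{-1}]$ there are numbers
$b^u$ such that
\begin{equation}\label{eq:inv}
 \ad_{X_j}X_w(e^{tX_j}x)=\sum_{1\le|u|\le s}b^uX_u(e^{tX_j}x),
 \qquad |b^u|\le C_0 .
\end{equation}
\end{definition}

Every family of class $\cA_s$ is $s$-involutive by definition; see
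\cite[Definition~2.5]{MM}.

\section{Integral manifolds and regularity of orbits}

Throughout this section $\cH$ is an $s$-involutive family.

\subsection{Commutators and invariance of the distribution}\label{sub:comm}

The first lemma will be used twice: to show that the flows preserve $P$, and to show
that commutators are tangent to the orbits.

\begin{lemma}\label{lem:curve}
Let $x\in\R^n$ and $1\le\ell=|w|\le s$. There are $Z_1,\dots,Z_N\in\pm\cH$ such that
the curve $\gamma(t):=e^{tZ_N}\cdots e^{tZ_1}x$ satisfies
\begin{equation}\label{eq:curve}
 \gamma(t)=x+t^\ell f_w(x)+o(t^\ell)\qquad\text{as }t\to0^+ .
\end{equation}
Moreover, identity \eqref{eq:ad} holds.
\end{lemma}

\begin{proof}
\emph{Step 1.} For arbitrary $Z_1,\dots,Z_N\in\pm\cH$, $k\ge0$ and
$\psi\in C^k_\cH$, we have
\begin{equation}\label{eq:taylor}
 \psi(e^{tZ_N}\cdots e^{tZ_1}x)
 =\sum_{|\alpha|\le k}\frac{t^{|\alpha|}}{\alpha!}
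 (Z_1^\sharp)^{\alpha_1}\cdots(Z_N^\sharp)^{\alpha_N}\psi(x)+o(t^k).
\end{equation}
We argue by induction on $N$, the case $N=0$ being trivial. Put
$y_t:=e^{tZ_{N-1}}\cdots e^{tZ_1}x$. The function
$\sigma\mapsto\psi(e^{\sigma Z_N}y_t)$ is $C^k$ on $[0,t]$. Its $k$-th derivative has
oscillation $o(1)$ there, because $(Z_N^\sharp)^k\psi$ is $d$-continuous at $x$ and
$d(x,e^{\sigma Z_N}y_t)\le Nt$. Taylor's formula in one variable gives
\[
 \psi(e^{tZ_N}y_t)=\sum_{i=0}^k\frac{t^i}{i!}(Z_N^\sharp)^i\psi(y_t)+o(t^k).
\]
Applying the induction hypothesis to each $(Z_N^\sharp)^i\psi\in C_\cH^{k-i}$, we
get \eqref{eq:taylor}.

\medskip\noindent\emph{Step 2.} Regard $X_1^\sharp,\dots,X_m^\sharp$ for a moment as
noncommuting indeterminates, and define formal power series in $t$ by
$G_j:=\exp(tX_j^\sharp)$ and $G_{jv}:=G_jG_vG_j^{-1}G_v^{-1}$. Since
\[
 G_{jv}-1=[\,G_j-1,\;G_v-1\,]\,G_j^{-1}G_v^{-1},
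\]
induction on the length gives $G_w=1+t^\ell X_w^\sharp+O(t^{\ell+1})$. By
construction, $G_w=\exp(tZ_1^\sharp)\cdots\exp(tZ_N^\sharp)$ for some
$Z_i\in\pm\cH$. For these $Z_i$ and for $k=\ell$, the sum in \eqref{eq:taylor} is the
series $G_w$, truncated after the term in $t^\ell$ and applied to $\psi$. Therefore
\begin{equation}\label{eq:psi}
 \psi(\gamma(t))=\psi(x)+t^\ell X_w^\sharp\psi(x)+o(t^\ell)
 \qquad\text{for all }\psi\in C^\ell_\cH .
\end{equation}
The choice $\psi=\id$ gives \eqref{eq:curve}.

\medskip\noindent\emph{Step 3.} Since $f_j$ is differentiable at $x$,
\eqref{eq:curve} implies
\[
 f_j(\gamma(t))=f_j(x)+t^\ell Df_j(x)f_w(x)+o(t^\ell).
\]
If $\ell\le s-1$, we may also take $\psi=f_j$ in \eqref{eq:psi}. Comparing the two
expansions, we obtain \eqref{eq:first}, and hence \eqref{eq:ad}.
\end{proof}

\begin{lemma}\label{lem:inv}
Whenever $e^{TX_j}x$ is defined, we have $De^{TX_j}(x)\,P_x=P_{e^{TX_j}x}$.
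\end{lemma}

\begin{proof}
For $t$ between $0$ and $T$, let $x_t:=e^{tX_j}x$, $M(t):=De^{tX_j}(x)$ and
\[
 v_w(t):=\Pi\,M(t)^{-1}f_w(x_t),\qquad 1\le|w|\le s,
\]
where $\Pi$ is the orthogonal projection onto $P_x^\perp$. These functions are
Lipschitz and vanish at $t=0$. By \eqref{eq:var},
\[
 v_w'(t)=\Pi\,M(t)^{-1}\,(\ad_{X_j}X_w)(x_t)\qquad\text{for a.e. }t.
\]
If $|w|<s$, the right-hand side is $v_{jw}(t)$, by \eqref{eq:ad}. If $|w|=s$, it
equals $\sum_ub^uv_u(t)$ with $|b^u|\le C_0$: choose $\Omega$ containing the whole
arc and apply \eqref{eq:inv} on finitely many subintervals. Thus the vector
$v=(v_w)_w$ satisfies $|v'|\le C|v|$ a.e., and $v\equiv0$ by Gronwall's inequality.
This means that $P_{x_T}\subset M(T)P_x$. Replacing $(x,T)$ by $(x_T,-T)$ gives the
opposite inclusion.
\end{proof}

\subsection{Submanifolds of maximal dimension and proof of the theorem}
\label{sub:orb}

A \emph{plaque} is an embedded submanifold $S$ such that $T_yS=P_y$ for all
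$y\in S$. We are going to show that the plaques form a base of $\tau_d$.

\begin{lemma}\label{lem:tan}
Let $S$ be an embedded submanifold to which $X_1,\dots,X_m$ are everywhere tangent.
Then $S$ is $\tau_d$-open, and $P_x\subset T_xS$ for all $x\in S$.
\end{lemma}

\begin{proof}
In a $C^1$ chart of $S$, each $X_j$ becomes a continuous vector field. By Peano's
theorem, through every point of $S$ there passes an integral curve of $X_j$ lying in
$S$. By uniqueness in $\R^n$, it follows that $e^{tX_j}y\in S$ for each $y\in S$ and
all sufficiently small $|t|$.

Fix $x\in S$ and an open set $U\ni x$ such that $S\cap U$ is closed in $U$. Along an
integral curve of $X_j$ contained in $U$, the set of times at which the curve lies
in $S$ is closed, and we have just seen that it is open. Hence an $\cH$-path which
starts at $x$ and stays in $U$ also stays in $S$. All sufficiently short $\cH$-paths
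from $x$ stay in $U$, so $B_d(x,\varepsilon)\subset S$ for some $\varepsilon>0$.

In particular, the curve $\gamma$ of Lemma~\ref{lem:curve} lies in $S$ for small $t$.
Therefore $f_w(x)=\lim_{t\to0^+}t^{-|w|}(\gamma(t)-x)$ belongs to $T_xS$ for
$1\le|w|\le s$.
\end{proof}

\begin{proposition}\label{prop:plaque}
For all $x\in\R^n$ and $r>0$ there is a plaque $\Sigma$ with
$x\in\Sigma\subset B_d(x,2r)$.
\end{proposition}

\begin{proof}
Let $\cF$ be the collection of all embedded submanifolds $S$ such that
\[
 T_yS\subset P_y\quad\text{for all }y\in S,
 \qquad\text{and}\qquad \sup_{y\in S}d(x,y)<r .
\]
It contains $\{x\}$. Choose $S\in\cF$ of maximal dimension.

Suppose that $f_j(y)\notin T_yS$ for some $j$ and some $y\in S$. Then the map
$F(t,z):=e^{tX_j}z$, defined near $(0,y)$ in $\R\times S$, has injective differential
at $(0,y)$. It sends a small neighborhood of $(0,y)$ onto an embedded submanifold
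$S'$ of dimension $\dim S+1$. By Lemma~\ref{lem:inv},
\[
 T_{F(t,z)}S'=\R f_j(F(t,z))+De^{tX_j}(z)\,T_zS\subset P_{F(t,z)} .
\]
Moreover $d(x,F(t,z))\le d(x,z)+|t|$. So $S'\in\cF$ if the neighborhood is small
enough, which contradicts maximality. Hence all the $X_j$ are tangent to $S$, and $S$
is a plaque by Lemma~\ref{lem:tan}.

It remains to move $S$ so that it passes through $x$. Pick $y\in S$. Since
$d(x,y)<r$, there is a composition of flows $\Phi$, of total duration less than $r$,
with $\Phi(y)=x$. It is a $C^1$ diffeomorphism on an open set $U\ni y$, and it
preserves $P$ by Lemma~\ref{lem:inv}. Then $\Sigma:=\Phi(S\cap U)$ is a plaque, and
$x\in\Sigma\subset B_d(x,2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Plaques are $\tau_d$-open by Lemma~\ref{lem:tan}, so they form a base of $\tau_d$ by
Proposition~\ref{prop:plaque}. In particular, the orbit $\cO$ is a union of plaques.
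They all have the same dimension, since $\dim P_y$ is constant on $\cO$ by
Lemma~\ref{lem:inv}.

Let $\Sigma$ be one of them. A $\tau_d$-open subset of $\Sigma$ is a union of plaques.
Each of these has the same dimension as $\Sigma$, and so is relatively open in
$\Sigma$. Conversely, relatively open subsets of $\Sigma$ are $\tau_d$-open. Thus
$\tau_d$ agrees with the Euclidean topology on $\Sigma$. We conclude that the
connected space $(\cO,\tau_d)$ is a $C^1$ immersed submanifold, with
$T_y\cO=T_y\Sigma=P_y$ for $y\in\Sigma$.
\end{proof}

\subsection{Two complements}\label{sub:compl}

\begin{remark}
Every $s$-involutive family is of class $\cA_s$. Indeed, the remaining condition in
\cite[Definition~2.5]{MM} is the continuity of $f_w\circ E$ for $1\le|w|\le s$ and
for every almost exponential map $E$. Such a map has the form
$E(h)=e^{t_N(h)Z_N}\cdots e^{t_1(h)Z_1}x$, with $Z_i\in\pm\cH$ and continuous
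functions $t_i$. For $Z\in\pm\cH$, both $e^{tZ}$ and its inverse send plaques in their
domains to plaques, so $e^{tZ}$ is $\tau_d$-continuous. The inequality
\[
 d(e^{t'Z}y',e^{tZ}y)\le|t'-t|+d(e^{tZ}y',e^{tZ}y)
\]
then gives joint continuity in $(t,y)$. Hence $E$ is continuous with values in
$(\cO,\tau_d)$. Since $f_w$ is $d$-continuous, $f_w\circ E$ is continuous.
\end{remark}

\begin{example}[An $\cA_2$ family with an orbit which is not $C^2$]
In the $(x,y)$ plane let $V_1=\partial_x$, $V_2=x\partial_y$ and
$u(x,y)=(x^4+y^2)^{7/8}$. In $\R^3$, with coordinates $(x,y,z)$, consider
\[
 X_j:=V_j+(V_ju)\,\partial_z,\qquad j=1,2 .
\]
Say that $g$ has degree $a>0$ if it is smooth on $\R^2\setminus\{0\}$ and
$g(\lambda x,\lambda^2y)=\lambda^ag(x,y)$ on $\R^2$ for all $\lambda>0$. Such a
function is continuous and vanishes at the origin, and it is $C^1$ if $a>2$. Each
$V_j$ lowers the degree by one, and $\partial_y$ lowers it by two.

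Since $u$ has degree $7/2$, the fields $X_j$ are $C^1$. The nonconstant components of
$X_i^\sharp f_j$ are the continuous functions $V_iV_ju$. Off the $z$-axis, their
derivatives along $X_1$ and $X_2$ are given by functions of degree $1/2$, which are
bounded on bounded sets. An integral curve of $X_1$ meets the axis at most once, and
$X_2$ vanishes on it. It follows that $f_j\in C^{1,1}_{\cH,\mathrm{loc}}$.

The commutator $X_{12}=-X_{21}=\partial_y+(\partial_yu)\partial_z$ is continuous. Off
the axis we have $\ad_{X_j}X_{12}=0$, because $[V_j,\partial_y]=0$. On the axis,
$\ad_{X_2}X_{12}=-(\partial_yV_2u)(0,0)\,\partial_z=0$. So \eqref{eq:inv} holds with
all coefficients equal to zero, and the family is of class $\cA_2$.

The function $z-u(x,y)$ is constant along $\cH$-paths, and the flows of $V_1,V_2$
connect any two points of the plane. The orbit of the origin is therefore the graph
of $u$. This graph is a plaque, so $\tau_d$ is its Euclidean topology. Since
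$u(0,y)=|y|^{7/4}$, it is not a $C^2$ submanifold near the origin.
\end{example}

\phantomsection
\end{document}
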